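# Sign rank versus VC dimension by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Alon–Moran–Yehudayoff bounds on the largest sign rank of an $N\times N$ matrix of VC dimension $d$. The upper and lower bounds both rest on counting the monomials needed to span the functions on a finite set. We invoke neither Warren's theorem nor the theorems of Haussler and Welzl. The proof also removes the logarithmic loss from every lower bound. In particular, for $d=2$ the maximum is $\Theta(\sqrt N)$.

## 1. Introduction

The *sign rank* of a $\pm1$ matrix $S$ is the least rank of a real matrix $M$ with $M_{ij}S_{ij}>0$ for all $i,j$. A set of $k$ columns is *shattered* if the rows show all $2^k$ patterns on it. The *VC dimension* of $S$ is the largest size of a shattered set. Let $f(N,d)$ be the largest sign rank of an $N\times N$ sign matrix of VC dimension at most $d$. Requiring dimension exactly $d$ gives the same bounds; see Section 5.

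**Theorem 1.**

(a) $f(N,1)=3$ for all $N\ge4$.

(b) $f(N,d)\le 100\,N^{1-1/d}$ for all $d\ge2$.

(c) For every fixed $d\ge2$, $f(N,d)=\Omega(N^{\alpha_d})$, where
$$\alpha_2=\frac12,\qquad \alpha_3=\frac8{15},\qquad \alpha_4=\frac23,\qquad \alpha_d=1-\frac{d^2+5d+2}{d^3+2d^2+3d}\quad(d\ge5).$$

### Previous work

Part (a) goes back to Alon, Haussler and Welzl [3]. Alon, Moran and Yehudayoff [4] proved
$$\Omega(N^{\alpha_d}/\log N)\le f(N,d)\le O(N^{1-1/d}),$$
improving lower bounds of Ben-David, Eiron and Simon [6]. These are the best bounds I know of. The bound $\Omega(\sqrt N/\log N)$ for $d=2$ is still the one quoted in 2026 [7].

The lower bounds in [4] follow Alon, Frankl and Rödl [2]. They count all matrices of small sign rank using Warren's theorem [19] from real algebraic geometry.

The upper bound in [4] combines Haussler's packing theorem [12] with spanning trees of low crossing number [9, 20]. The simplest proofs of the packing theorem that I know are Chazelle's weighted-graph argument [16, §5.3] and the route through the one-inclusion prediction algorithm (see [14]). The easy union-bound substitute for the packing theorem loses logarithmic factors, as does the recent low-crossing construction in [10].

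### What is new

1. **Lower bounds.** We do not count all matrices of small sign rank. We look only at the entries that are allowed to vary, and minimize one explicit polynomial (Theorem 3). This replaces Warren's theorem by three paragraphs of calculus and linear algebra, with no Bézout theorem, genericity argument or algebraic topology. It also gains a factor of $\log N$, which closes the gap for $d=2$.

2. **Upper bound.** We keep the classical outline: find two close rows, reweight, and interpolate. The difficult step is the first. We do it by pairing off rows and counting the separated pairs in two ways (Lemma 5). No conditional variances, orientations or prediction algorithms are needed. The row order is then built directly, without a spanning tree or an Euler tour.

Borrowed ideas are credited where they appear. Beyond basic algebra, calculus and probability, the only result used without proof is Bertrand's postulate.

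## 2. The common tool

Let $X\subset\mathbb R^k$ be finite and nonempty. Call a monomial *reducible on $X$* if it agrees on $X$ with a polynomial of smaller total degree, and *irreducible* otherwise. Every multiple of a reducible monomial is reducible.

**Lemma 2.** The space of real functions on $X$ has a basis consisting of $|X|$ irreducible monomials.

*Proof.* By interpolation, every function on $X$ is given by a polynomial. By induction on the degree, every polynomial agrees on $X$ with a linear combination of irreducible monomials. So these span the space, which has dimension $|X|$. ∎

## 3. The lower bounds

Say that a sign matrix is *supported on* $E\subseteq[N]\times[N]$ if all its $+1$ entries lie in $E$.

**Theorem 3.** For every $E\subseteq[N]\times[N]$, some $N\times N$ sign matrix supported on $E$ has sign rank greater than $|E|/(24N)$.

*Proof.* Let $r\ge1$ be the largest sign rank of a matrix supported on $E$. Put $\ell=2Nr$, and suppose for a contradiction that $|E|\ge12\ell$. Choose disjoint 12-element sets $E_1,\dots,E_\ell\subseteq E$, with union $E'$. Let $x\in\mathbb R^\ell$ list the entries of an $N\times r$ matrix $A$ and an $r\times N$ matrix $B$. The entry of $AB$ in position $a$ is a quadratic polynomial $P_a(x)$. Each $\sigma\in\{\pm1\}^{E'}$ extends to a matrix supported on $E$, so there is a point $x^\sigma$ with $\sigma_aP_a(x^\sigma)>0$ for all $a\in E'$.

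Put $Q_i=\prod_{a\in E_i}P_a$ and $z_i^\sigma=1/Q_i(x^\sigma)$. On $\mathbb R^{2\ell}$ define
$$G(x,z)=\sum_{i=1}^{\ell}\bigl(z_iQ_i(x)-1\bigr)^2+\delta\sum_{i=1}^{\ell}\bigl(x_i^{52}+z_i^{52}\bigr),$$
where $\delta>0$ is so small that $G(x^\sigma,z^\sigma)<1$ for every $\sigma$. Since $G$ tends to infinity at infinity, it attains a minimum on each closed set
$$\{(x,z):\ \sigma_aP_a(x)\ge0\text{ for all }a\in E'\}.$$
This minimum is less than $1$, whereas $G\ge1$ wherever some $P_a$ with $a\in E'$ vanishes. So all the inequalities are strict at a minimizer. The minimizer is therefore a critical point of $G$, and it determines $\sigma$. Choosing one for each $\sigma$ gives a set $X$ of $2^{12\ell}$ critical points.

The first sum in $G$ has degree at most $50$. Hence, for each of the $2\ell$ variables $y$, the equation $\partial G/\partial y=0$ expresses $y^{51}$ on $X$ as a polynomial of degree at most $49$. So every exponent in an irreducible monomial is at most $50$. Lemma 2 gives
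$$4096^{\ell}=|X|\le51^{2\ell}=2601^{\ell},$$
a contradiction. ∎

Multiplying the polynomials in groups is an idea from [1, 2]. Adding high powers of the variables is a standard device of the critical point method [5].

### Proof of Theorem 1(c)

View $E$ as a bipartite graph between rows and columns. By Theorem 3, it suffices to find a graph with $\Omega(N^{1+\alpha_d})$ edges on which no supported matrix shatters $d+1$ columns. We use essentially the graphs chosen in [4], and verify their properties for completeness.

If a matrix supported on $E$ shatters a set $C$ of $d+1$ columns, then:

$(*)$ There are distinct rows $u_T$, one for each $T\subseteq C$, such that $u_T$ is adjacent in $E$ to every column of $T$.

So we need dense graphs in which $(*)$ never occurs. A graph with fewer than $N$ vertices on each side is padded with isolated vertices.

**The case $d=2$.** Here $(*)$ gives a copy of $K_{2,2}$. Take a prime $p$ with $\sqrt N/2\le p\le\sqrt N$. The incidence graph of the $p^2$ points and $p^2$ nonvertical lines of $\mathbb F_p^2$ has $p^3\ge N^{3/2}/8$ edges and no $K_{2,2}$.

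**The cases $d=3$ and $d\ge5$.** Put $h=1$ if $d=3$, and $h=2$ if $d\ge5$. Let $H$ be the graph with a set $C$ of $d+1$ columns and one row with neighborhood $T$ for each $T\subseteq C$ with $|C\setminus T|\le h$. Then $(*)$ gives a copy of $H$. Let $H$ have $v$ vertices and $m$ edges.

Include each of the $N^2$ possible edges independently with probability $\rho=\frac12N^{-(v-2)/(m-1)}$. The expected number of copies of $H$, with rows mapped to rows and columns to columns, is at most $N^v\rho^m\le N^2\rho/2$. Delete one edge from each copy. For some outcome, at least $N^2\rho/2$ edges remain.

For $d=3$ we have $v=9$ and $m=16$. For $d\ge5$,
$$v=2d+3+\binom{d+1}2,\qquad m=(d+1)^2+(d-1)\binom{d+1}2.$$
In both cases $(v-2)/(m-1)=1-\alpha_d$, as required.

**The case $d=4$.** Here $(*)$ gives a copy of $K_{3,3}$, and we use Brown's construction [8]. Take an odd prime $p$ with $N^{1/3}/2\le p\le N^{1/3}$ and a nonsquare $\nu\in\mathbb F_p$. Put
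$$q(x)=x_3^2-x_1x_2,\qquad Z=\{x\in\mathbb F_p^3:q(x)=\nu\}.$$
Join row $x\in\mathbb F_p^3$ to column $y\in\mathbb F_p^3$ when $x-y\in Z$. Neither $x_1$ nor $x_2$ vanishes on $Z$. Hence $|Z|=p(p-1)$, and there are $p^4(p-1)=\Omega(N^{5/3})$ edges.

On a line contained in $Z$, the nonvanishing coordinates $x_1,x_2$ would be constant. Then $x_3$ would take all $p$ values with $x_3^2$ constant, which is impossible. As $q$ is quadratic, $Z$ therefore has no three collinear points.

Suppose three distinct columns $y,y',y''$ have a common neighbor $x$. They lie in $x-Z$, so they are not collinear. Since $q$ is nondegenerate, the conditions $q(x-y)=q(x-y')=q(x-y'')$ are two independent affine equations in $x$. Thus all common neighbors lie on one line. They also lie in $y+Z$, so there are at most two of them. ∎

## 4. The upper bound

An *edge* of a set $F\subseteq\{\pm1\}^t$ is a pair of its points that differ in exactly one coordinate, called the *direction* of the edge.

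**Lemma 4.** If $F\subseteq\{\pm1\}^t$ shatters no $d+1$ coordinates, then $|F|\le\sum_{i\le d}\binom ti$, and $F$ has at most $d|F|$ edges.

*Proof.* Assume $F$ is nonempty. Each $x_i^2$ is reducible on $F$. On any set $I$ of $d+1$ coordinates some pattern $a$ is missing. So $\prod_{i\in I}(x_i+a_i)$ vanishes on $F$, and $\prod_{i\in I}x_i$ is reducible. The basis from Lemma 2 therefore consists of $|F|$ squarefree monomials of degree at most $d$. This proves the first bound.

Suppose $F$ has $m_j$ edges in direction $j$. Deleting coordinate $j$ maps $F$ onto a set of size $|F|-m_j$. The basis monomials that omit $x_j$ are linearly independent functions on that set. So at least $m_j$ basis monomials contain $x_j$. Summing over $j$ gives $\sum_jm_j\le d|F|$. ∎

The first bound is the Sauer–Shelah lemma, proved as in [11, 18]. The second is due to Haussler, Littlestone and Warmuth [13]. Its proof here is the binary case of an argument of Pabbaraju [17]; see also [15, Lemma 4.7].

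The next lemma replaces the packing theorem. It keeps Haussler's idea of leaving out one sampled column.

**Lemma 5.** Let $d\ge2$, and let $S$ have $n\ge2$ rows and VC dimension at most $d$. For every probability distribution $\mu$ on the columns, some two rows differ on a set of columns of measure at most $16n^{-1/d}$.

*Proof.* Let $\varepsilon$ be the least measure on which two rows differ, and put $\eta=e(2/n)^{1/d}$. Since $4e\sqrt2<16$, it suffices to show that $\varepsilon\le4\eta$. We may assume $\eta\le1$. Put $t=\lfloor d/\eta\rfloor+1$. By Lemma 4, the number of patterns on any $t-1$ columns is at most
$$\sum_{i\le d}\binom{t-1}i\le\eta^{-d}(1+\eta)^{t-1}\le(e/\eta)^d=n/2.$$

Draw columns $c_1,\dots,c_t$ independently from $\mu$. (Repeated columns do not increase the VC dimension.) For each $j$, *without looking at $c_j$*, pair off rows that agree on the other $t-1$ sampled columns, leaving at most one row of each pattern unpaired. This gives a matching $M_j$ with at least $n/4$ pairs. Call a pair of $M_j$ *cut* if its rows differ on $c_j$. Let $Y$ be the total number of cut pairs in $M_1,\dots,M_t$. Since $c_j$ is independent of $M_j$,
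$$\mathbb E\,Y\ge t\varepsilon n/4.$$

Now fix the sample. Let $F_k\subseteq\{\pm1\}^t$ be the set of patterns shown on $c_1,\dots,c_t$ by at least $k$ rows, so that $\sum_{k\ge1}|F_k|=n$. The two patterns of a cut pair of $M_j$ form an edge in direction $j$. Cut pairs that give the same edge thus belong to the same matching, and are disjoint. If there are $h$ of them, that edge lies in each of $F_1,\dots,F_h$. By Lemma 4,
$$Y\le\sum_{k\ge1}\#\{\text{edges of }F_k\}\le d\sum_{k\ge1}|F_k|=dn.$$
Comparing the two bounds gives $\varepsilon\le4d/t<4\eta$. ∎

### Proof of Theorem 1(b)

We use an observation from [2].

$(**)$ If the rows can be ordered so that each column changes sign at most $s$ times, then the sign rank is at most $s+1$.

Indeed, placing a root at $i+\frac12$ for each change between rows $i$ and $i+1$ makes the column the sign vector of $(g(1),\dots,g(N))$, for a polynomial $g$ of degree at most $s$. These vectors lie in a space of dimension at most $s+1$.

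To find the order we use Welzl's doubling rule [20]. Give every column weight $1$. While $n\ge2$ rows remain, do the following.

1. By Lemma 5, choose remaining rows $u\ne v$ that differ on at most a $16n^{-1/d}$ fraction of the total column weight.
2. Double the weight of each column on which they differ.
3. Delete $u$, and call $v$ its *parent*.

Let $k$ be the largest number of times any one column is doubled. Its final weight is at most the final total weight, so
$$2^k\le N\prod_{n=2}^N\bigl(1+16n^{-1/d}\bigr)\le N\exp\bigl(32N^{1-1/d}\bigr).$$
Here we used $\sum_{n\le N}n^{-1/d}\le\int_0^Nx^{-1/d}\,dx\le2N^{1-1/d}$. Since $\log_2N\le2\sqrt N\le 2N^{1-1/d}$ and $32/\ln2<47$, we get $k\le49N^{1-1/d}$.

Start from the last remaining row and restore the others in reverse order of deletion, placing each immediately after its parent. A column on which the row agrees with its parent gains no sign change. Any other column gains at most two, and was doubled when that row was deleted. So every column ends with at most $2k$ sign changes. By $(**)$, the sign rank is at most $2k+1\le100N^{1-1/d}$. ∎

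## 5. Dimension one, and dimension exactly $d$

**Proof of Theorem 1(a).** Let $S$ have VC dimension at most $1$. Negate columns so that the first row is all $-1$; this changes neither parameter. Any two columns now show the pattern $(-,-)$ and miss some other pattern. So their sets of positive rows are nested or disjoint. We can order the rows so that all these sets are intervals: list the maximal proper sets one after another, put the leftover rows last, and recurse inside each set. By $(**)$, the sign rank is at most $3$.

For the lower bound, take $+1$ on the diagonal and $-1$ elsewhere. This matrix has VC dimension $1$. Suppose the first three rows of a real matrix with these signs satisfy a nontrivial relation $a_1R_1+a_2R_2+a_3R_3=0$. Column $4$ shows that the coefficients take both signs. After negating the relation if necessary, exactly one coefficient $a_j$ is positive. But then the relation has a positive entry in column $j$, a contradiction. So the sign rank is at least $3$. ∎

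**Dimension exactly $d$.** Let $S$ have VC dimension at most $d$, with $N\ge2^d$. Overwrite $d$ columns, one at a time, so that they end up shattered. Each step changes the VC dimension and the sign rank by at most $1$. At some stage the VC dimension is exactly $d$, and the sign rank has dropped by at most $d$. Hence Theorem 1(c) also holds for VC dimension exactly $d$.
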